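\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\begin{center}
{\large\bf Markov chains and the order in frustrated spin systems\\ at non-zero temperature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Annotation}\end{center}

We extend the classification of frustrated states by the type of their Markov chain to all classical chains with finite-range interaction and fixed charge density, and to non-zero temperature. There are three types: aperiodic, periodic with an arbitrary period, and mixed. Whenever the correlation length diverges as $T\to0$, it follows a pure Arrhenius law. We obtain the activation energy and the prefactor exactly for the periodic type and for a mixture of two aperiodic components. For the dilute Ising chain with two kinds of charged impurities, this gives closed formulas for the known periodic phases and for a periodic boundary state in which neither sublattice is frozen. In every dimension $d\ge2$, we prove that the periodic phases have true long-range order below an explicit temperature. The three phases known from the chain then have exactly two pure periodic states, in which this order coexists with non-vanishing entropy.

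\section{Introduction}

A classical chain with a finite transfer matrix is a Markov chain in space. This mapping is well suited to frustrated ground states at a fixed concentration of impurities~\cite{Panov22,Panov23}. Yasinskaya and Panov~\cite{YP} applied it to the Ising chain with two kinds of charged impurities and found two types of frustrated phases. Phases with an aperiodic Markov chain have a finite correlation length. Phases with a chain of period~2 have one frozen and one random sublattice, so that residual entropy coexists with an infinite correlation length.

That classification concerns one model in one dimension at $T=0$. It retains only the leading elements of the transfer matrix, whereas the correlation length of a periodic phase at $T>0$ is set by the discarded ones. Low-temperature correlation lengths are known for one kind of impurity in zero field~\cite{Panov20}. In a field, the finite-temperature equations for that model lead to quartics~\cite{Panov25}. Pseudo-transitions of the model with two kinds of impurities were studied in~\cite{YP2}, and its square-lattice version was treated by mean-field and Monte Carlo methods~\cite{Panov19}.

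For general chains at a fixed chemical potential, the zero-temperature limit of the state is known~\cite{Bremont,Lepl,CGU}. Here the density is fixed instead, and the quantity of interest is the rate at which the spectral gap closes. Two related ideas are the bound on the lowest eigenvalue of a reversible chain by odd cycles~\cite{DS} and the reduction of a nearly reducible transfer matrix to two states~\cite{Reducible}. In higher dimensions, staggered phases have been proved for multitype lattice gases~\cite{GZ}, and for a broad class of spin systems when $d$ is large~\cite{PS}. We show that the type of the one-dimensional Markov chain provides a criterion for such order for all $d\ge2$.

The plan of the paper is the following. Section~2 describes the ground state of a general chain at fixed density. Section~3 gives the classification and the asymptotics of the correlation length. These are applied to the dilute Ising chain in Section~4. Section~5 treats square and hypercubic lattices, and Section~6 sums up.

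\section{Ground state graph and residual entropy at fixed charge density}

Let $\Phi$ be a set of $q$ states, and let the allowed bonds $a\to b$ form a strongly connected aperiodic graph. A bond has an energy $\varepsilon_{ab}$ and a charge $c_{ab}$; no symmetry in $a,b$ is assumed. Ladders and chains with finite-range interaction take this form when blocks of sites are used as states. For a path $\gamma$, we write $|\gamma|$ for its number of bonds and $c(\gamma)$ for its total charge.

The transfer matrix has elements $\exp[-\beta(\varepsilon_{ab}-\mu c_{ab})]$ on the allowed bonds, where $\beta=1/T$. Let $\lambda$ be its largest eigenvalue. Each other eigenvalue $\lambda'$ defines a length $[\ln(\lambda/|\lambda'|)]^{-1}$, and the correlation length $\xi$ is the largest of these. We fix the charge density $n$ strictly between the smallest and the largest mean charge of a cycle. Since $\ln\lambda$ is convex and analytic in $\mu$, this determines $\mu(T)$ uniquely.

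The ground state energy $e_0(n)$ is the lower convex envelope of the points (mean charge, mean energy) of the simple cycles. Suppose that $n$ is not a break point of $e_0$, and put $\mu_0=e_0'(n)$ and $\omega_0=e_0(n)-\mu_0n$. Then $\omega_0$ is the least mean of $\varepsilon-\mu_0c$ over cycles. By strict complementarity in linear programming~\cite{Schrijver}, there are numbers $u_a$ such that
\begin{equation}
\delta_{ab}=\varepsilon_{ab}-\mu_0c_{ab}-\omega_0+u_a-u_b\ \ge\ 0,
\label{delta}
\end{equation}
with equality exactly for the bonds lying on cycles of mean $\omega_0$. We call these \emph{ground bonds}. They form the ground state graph $G$, which is a disjoint union of strongly connected components $C_i$. The energy $\delta(\gamma)$ of a path is the sum of~\eqref{delta} along it. If $\varepsilon$ and $c$ are symmetric, every bond lies on a closed path of length two. One can then take $u=0$, and every component has period 1 or~2.

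Put $t=e^{-\beta}$ and $\beta\mu=\beta\mu_0+\nu$. Up to a scalar factor and a diagonal similarity, the transfer matrix is
\begin{equation}
M_{ab}(t,\nu)=t^{\delta_{ab}}e^{\nu c_{ab}}.
\label{M}
\end{equation}
From now on $\lambda$ refers to $M$. The value $\nu(T)$ minimizes $\ln\lambda-\nu n$. At $t=0$ the matrix splits into the blocks $C_i$, with largest eigenvalues $\lambda^{(i)}(\nu)$, and this function becomes
\begin{equation}
\max_i\ln\lambda^{(i)}(\nu)-\nu n.
\label{dual}
\end{equation}
It is convex. It tends to $+\infty$ as $|\nu|\to\infty$, because $G$ contains cycles of mean charge on both sides of $n$.

We call $n$ \emph{regular} if it is not a break point and~\eqref{dual} has a unique minimum point $\nu_0$. If the minimum is not unique, some analytic function $\ln\lambda^{(i)}$ is linear with slope $n$, so $n$ is the mean charge of a simple cycle. Hence all but finitely many densities are regular. For regular $n$, convexity gives $\nu(T)\to\nu_0$.

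Let $\lambda_0=\max_i\lambda^{(i)}(\nu_0)$, and call the components attaining this maximum \emph{dominant}. On each dominant component, let $l$ and $r$ be the positive left and right eigenvectors, with $\sum_al_ar_a=1$. The component carries the Markov chain
\begin{equation}
\pi_{ab}=\frac{M_{ab}(0,\nu_0)\,r_b}{\lambda_0r_a},\qquad p_a=l_ar_a,
\label{chain}
\end{equation}
whose charge density is $n_i=\partial_\nu\ln\lambda^{(i)}(\nu_0)$. If only one component is dominant, $\lambda_0$ is a simple eigenvalue. The state then converges to~\eqref{chain} as $T\to0$, and its entropy converges to
\begin{equation}
s_0=-\sum_{a,b}p_a\pi_{ab}\ln\pi_{ab}=\ln\lambda_0-\nu_0n.
\label{s0}
\end{equation}

\section{Types of Markov chains and the low-temperature correlation length}

A \emph{defect} is a path that starts and ends in dominant components, has no inner state in them, and is not a ground bond. Its energy is positive. To a defect $\gamma$ from $a$ to $b$ we assign the weight
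\begin{equation}
g(\gamma)=l_a\,\lambda_0^{-|\gamma|}e^{\nu_0c(\gamma)}\,r_b .
\label{g}
\end{equation}
In a component of period $p$, each state has a sublattice number $\phi(a)\in\mathbb Z_p$ that increases by one along every ground bond. The \emph{slip} of a defect with both ends in this component is $\chi(\gamma)=|\gamma|+\phi(a)-\phi(b)\in\mathbb Z_p$. Below, $\simeq$ means that the ratio of the two sides tends to 1 as $T\to0$ at fixed $n$.

\medskip\noindent\textbf{Theorem 1.} {\it For regular $n$, exactly one of the following cases occurs.

\emph{(a) Aperiodic type.} One component is dominant, and it is aperiodic. Then $\xi$ has a finite limit.

\emph{(b) Periodic type.} One component is dominant, and it has period $p\ge2$. For $k=1,\dots,p-1$, the eigenvalue tending to $\lambda_0e^{-2\pi ik/p}$ has a length $\xi_k$ given by
\begin{equation}
\xi_k^{-1}\simeq A_ke^{-E_k/T},\qquad
E_k=\min_{k\chi(\gamma)\ne0}\delta(\gamma),\qquad
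A_k=\sum_{\delta(\gamma)=E_k}\Bigl[1-\cos\frac{2\pi k\chi(\gamma)}p\Bigr]g(\gamma).
\label{main}
\end{equation}
Here $\gamma$ runs over defects, $E_k>0$ and $0<A_k<\infty$. All other lengths stay bounded.

\emph{(c) Mixed type.} Several components are dominant. Then $\xi\to\infty$. Suppose that there are two, with $n_1<n<n_2$, and define the fractions $x_1+x_2=1$ by $x_1n_1+x_2n_2=n$. Let $W_{ij}$ be the least energy of a defect from $C_i$ to $C_j$, and $B_{ij}$ the total weight of the defects attaining it. The second eigenvalue tending to $\lambda_0$ has a length $\xi_w$ given by
\begin{equation}
\xi_w^{-1}\simeq\Bigl(\frac{B_{12}B_{21}}{x_1x_2}\Bigr)^{1/2}\exp\Bigl(-\frac{W_{12}+W_{21}}{2T}\Bigr).
\label{mixed}
\end{equation}
If both components are aperiodic, then $\xi=\xi_w$ at low $T$.

Moreover, for every $n$, regular or not, the state has a limit as $T\to0$, and either $\xi$ stays bounded or $\xi\simeq Ce^{E/T}$ with constants $C,E>0$.}
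\medskip

The eigenvalues of $M$ converge to those of $M(0,\nu_0)$. By the Perron--Frobenius theorem, a dominant component of period $p$ contributes the simple eigenvalues $\lambda_0e^{2\pi ik/p}$, and all remaining eigenvalues are smaller in modulus. This proves (a) and the qualitative assertions of (b) and (c). To find the rates we use first-return generating functions~\cite{Seneta}.

Consider the periodic type, and fix a state $o$ in the dominant component. A \emph{loop} is a path from $o$ to $o$ that does not visit $o$ in between. Define
\[
F(z)=\sum_{\text{loops}}z^{|\gamma|}t^{\delta(\gamma)}e^{\nu c(\gamma)} .
\]
Let $M'$ be $M$ with the state $o$ removed. At $(0,\nu_0)$ its spectral radius is strictly less than $\lambda_0$. By continuity, there are $R>1/\lambda_0$ and $t_1,\epsilon>0$ such that
\begin{equation}
\sum_{\text{loops}}R^{|\gamma|}t_1^{\delta(\gamma)}\max_{|\nu-\nu_0|\le\epsilon}e^{\nu c(\gamma)}<\infty .
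\label{dom}
\end{equation}
This bound justifies all the termwise limits and derivatives below. For $|z|\le R$ and low $T$, the Schur complement formula gives
\[
\det(1-zM)=\det(1-zM')\,[1-F(z)],
\]
and the first factor does not vanish. The inverse eigenvalues in this disk are therefore the roots of $F(z)=1$. In particular $F(1/\lambda)=1$.

Put $\zeta=e^{2\pi ik/p}$ and write the root near $\zeta/\lambda$ as $z=\zeta e^{\eta}/\lambda$. Then $\eta\to0$ and $\xi_k^{-1}=\operatorname{Re}\eta$. The lengths of loops made of ground bonds are multiples of $p$. So $\partial_\eta F$ tends to the mean return time of the chain~\eqref{chain}, which is $m=1/(l_or_o)$. Consequently
\begin{equation}
[m+o(1)]\,\eta=F(1/\lambda)-F(\zeta/\lambda)
=\sum_{\text{loops}}\bigl(1-\zeta^{|\gamma|}\bigr)\lambda^{-|\gamma|}t^{\delta(\gamma)}e^{\nu c(\gamma)} .
\label{eta}
\end{equation}
Every loop whose length is compatible with $\zeta$ drops out of this sum exactly, however low its energy. All other terms have a positive real part, so they cannot cancel. Such terms exist because the graph of allowed bonds is aperiodic.

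Modulo $p$, the length of a loop equals the sum of the slips of its defects. A loop contributing to~\eqref{eta} thus contains a defect with $k\chi\ne0$. Conversely, any such defect can be completed to a contributing loop by ground bonds. Hence the least power of $t$ in~\eqref{eta} is $E_k$, and it comes from the loops with exactly one defect.

Iterating the eigenvector equations for $l$ and $r$ gives
\begin{equation}
\sum_{o\to a}\lambda_0^{-|\gamma|}e^{\nu_0c(\gamma)}=\frac{l_a}{l_o},\qquad
\sum_{b\to o}\lambda_0^{-|\gamma|}e^{\nu_0c(\gamma)}=\frac{r_b}{r_o}.
\label{paths}
\end{equation}
The sums run over ground paths that visit $o$ only once, with the empty path for $a=o$ or $b=o$. The loops containing a given defect $\gamma$ and no other therefore have total limiting weight $m\,g(\gamma)$. By~\eqref{dom} and dominated convergence,
\[
t^{-E_k}\eta\ \to\sum_{\delta(\gamma)=E_k}\bigl(1-\zeta^{\chi(\gamma)}\bigr)g(\gamma).
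\]
The real part of this relation is~\eqref{main}.

Now consider two dominant components. Choose $o_i\in C_i$, and let $F_{ij}$ be the analogous sum over paths from $o_i$ to $o_j$ with no inner visit to $o_1$ or $o_2$. Removing both states lowers the spectral radius, so the analogue of~\eqref{dom} holds. With $z=e^\eta/\lambda$, the eigenvalue equation becomes
\[
\Psi=(1-F_{11})(1-F_{22})-F_{12}F_{21}=0 .
\]
Let $m_i=1/(l_{o_i}r_{o_i})$, and put $\kappa_i=(1-F_{ii})/m_i$ at $\eta=0$. The $\kappa_i$ tend to zero. They are positive, because the positive matrix $(F_{ij})$ fixes the restriction of the Perron vector of $M$ to $\{o_1,o_2\}$.

A path of least energy from $o_i$ to $o_j$, $i\ne j$, contains exactly one defect. So $\Psi=0$ and~\eqref{paths} give
\begin{equation}
\kappa_1\kappa_2\simeq B_{12}B_{21}\,t^{W_{12}+W_{21}} .
\label{kk}
\end{equation}
The derivatives of $F_{12}F_{21}$ are $O(\kappa_1\kappa_2)$, while $\partial_\eta F_{ii}\to m_i$ and $\partial_\nu F_{ii}\to m_in_i$. Differentiating the eigenvalue equation at $\eta=0$, we obtain
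\[
n=\frac{\partial_\nu\Psi}{\partial_\eta\Psi}=\frac{\kappa_2n_1+\kappa_1n_2}{\kappa_1+\kappa_2}+o(1).
\]
The density constraint thus forces $\kappa_1\kappa_2\simeq x_1x_2(\kappa_1+\kappa_2)^2$. Furthermore, $\partial_\eta\Psi\simeq-m_1m_2(\kappa_1+\kappa_2)$ at $\eta=0$, and $\partial_\eta^2\Psi\to2m_1m_2$ as $\eta,t\to0$. The second small root is therefore $\eta\simeq\kappa_1+\kappa_2$. Together with~\eqref{kk}, this proves~\eqref{mixed}.

For the last assertion we use tame geometry, following the idea of Br\'emont~\cite{Bremont}. The real field with all real power functions is o-minimal and polynomially bounded. Every function of $t$ definable in it is either zero for small $t$ or asymptotic to a non-zero constant times a power of $t$~\cite{Miller}. The elements of the transfer matrix are $t^{\varepsilon_{ab}}(e^{\beta\mu})^{c_{ab}}$. Its eigenvalues, the bond probabilities and the density are semialgebraic in these elements. Hence $e^{\beta\mu(T)}$, the bond probabilities and $1-e^{-1/\xi}$ are definable functions of $t$. The bond probabilities are bounded, so they converge, and they determine the Markov state. The function $1-e^{-1/\xi}\in(0,1]$ is asymptotic to a positive constant times $t^E$ with $E\ge0$. This completes the proof.

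A periodic phase can have several activation energies. For example, if $p=4$ and the cheapest slip equals 2, while odd slips cost strictly more, then $\xi_2$ is exponentially larger than $\xi_1=\xi_3$.

\section{Periodic phases of the 1D dilute Ising model}

The model of~\cite{YP} has the impurity states $+,-$ with charge $S=\pm1$ and the spin states $\up,\dn$ with $\sigma=\pm1$. We set $\sigma=0$ on impurities and $S=0$ on spins. In the normalization of the bond potentials of~\cite{YP},
\begin{equation}
\mathcal H=\sum_i\bigl(\Delta S_i^2+VS_iS_{i+1}+J\sigma_i\sigma_{i+1}-h\sigma_i-\mu S_i\bigr).
\label{H}
\end{equation}
We take $V>0$, $h\ge0$ and $0<n<\frac12$, and share the site terms equally between the two adjacent bonds.

The periodic phases are listed in Table~\ref{tab}. In all of them $\delta_{+\up}=0$, and~\eqref{delta} gives
\begin{equation}
\begin{aligned}
\delta_{++}&=V+\tfrac12(\Delta+h-\mu_0), & \delta_{--}&=\delta_{++}+2\mu_0, & \delta_{+-}&=\tfrac12(\Delta+h+\mu_0)-V,\\
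\delta_{\up\up}&=J-\tfrac12(\Delta+h-\mu_0), & \delta_{\dn\dn}&=\delta_{\up\up}+2h, & \delta_{\up\dn}&=\tfrac12(h+\mu_0-\Delta)-J,\\
\delta_{+\dn}&=h, & \delta_{-\up}&=\mu_0, & \delta_{-\dn}&=\mu_0+h.
\end{aligned}
\label{deltas}
\end{equation}
A phase exists when its ground bonds have $\delta=0$ and all other bonds have $\delta>0$. The first four rows of the table are the periodic phases of~\cite{YP}. The last row is the state on the boundary $\Delta=V-J$ between FR-AFM and PM-COI. It exists for $0<h<2J$ and $|h-J|<V$.

\begin{table}[ht]
\centering\small
\caption{Periodic phases of the chain~\eqref{H}; here $y=e^{\nu_0}$.}
\label{tab}
\renewcommand{\arraystretch}{1.7}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Phase & Ground bonds & $\mu_0$ & $y$ & $\lambda_0^2$ & $(p_+,p_-,p_\up,p_\dn)$\\ \hline
FR-AFM & $+\up,\ \up\dn$ & $\Delta+2J-h$ & $\frac{2n}{1-2n}$ & $\frac1{1-2n}$ & $(n,0,\frac12,\frac12-n)$\\ \hline
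PM-COI, $h>0$ & $+\up,\ {+-}$ & $2V-\Delta-h$ & $\frac{2n}{1-2n}$ & $\frac1{1-2n}$ & $(\frac12,\frac12-n,n,0)$\\ \hline
PM-COI, $h=0$ & $+\up,\ +\dn,\ {+-}$ & $2V-\Delta$ & $\frac{n}{1-2n}$ & $\frac1{1-2n}$ & $(\frac12,\frac12-n,\frac n2,\frac n2)$\\ \hline
FR-COII & $+\up,\ -\up$ & $0$ & $\sqrt{\frac{1+2n}{1-2n}}$ & $\frac2{\sqrt{1-4n^2}}$ & $(\frac{1+2n}4,\frac{1-2n}4,\frac12,0)$\\ \hline
Boundary & ${-+},\ +\up,\ \up\dn$ & $V+J-h$ & $\frac{16n^2}{1-4n^2}$ & $\frac{1+2n}{1-2n}$ & $(\frac{1+2n}4,\frac{1-2n}4,\frac{1+2n}4,\frac{1-2n}4)$\\ \hline
\end{tabular}
\end{table}

The entries follow from the eigenvalue problem for $M(0,\nu_0)$ and the condition $p_+-p_-=n$. The matrix is symmetric, so $l_a=r_a=\sqrt{p_a}$. By~\eqref{main}, a directed defect from $a$ to $b$ with odd slip contributes
\[
2\sqrt{p_ap_b}\;y^{c(\gamma)}\lambda_0^{-|\gamma|}e^{-\beta\delta(\gamma)}
\]
to $\xi^{-1}$, provided that its energy is minimal.

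In the FR-AFM phase the sublattice classes are $\{\up\}$ and $\{+,\dn\}$. By~\eqref{deltas}, a defect containing the bond $--$, $\dn\dn$ or $-\dn$ costs more than the odd defect $++$, $\up\up$ or $+\dn$, respectively. The remaining odd defects are $+\dn$, $\up\up$, $++$, the two-bond path $\up{-}{+}$, and their reversals. Thus
\begin{equation}
\xi^{-1}_{\text{FR-AFM}}\simeq\sqrt{1-2n}\,\Bigl[4ne^{-\beta h}+e^{-\beta\delta_{\up\up}}+\frac{4n^2}{1-2n}e^{-\beta\delta_{++}}+2(1-2n)e^{-\beta(\mu_0+\delta_{+-})}\Bigr].
\label{afm}
\end{equation}
Terms of non-minimal energy do not affect the relation $\simeq$. We keep them so that one formula covers the whole phase.

The same comparison leaves the following odd defects in the other phases, up to reversal:
\begin{itemize}
\item PM-COI at $h>0$: $++$, $-\up$, $\up\up$ and $+\dn\up$;
\item PM-COI at $h=0$: $++$, $\up\up$, $\dn\dn$ and $\up\dn$, since $\mu_0>\min(\delta_{\up\up},\delta_{\up\dn})$;
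\item FR-COII: $\up\up$, $+-$ and $\pm\dn\up$, since $\delta_{++}=\delta_{--}=\delta_{+-}+2V$;
\item the boundary state: $+\dn$, $\up\up$, $++$ and $-\up$.
\end{itemize}
In the same order, the results are
\begin{align}
\xi^{-1}&\simeq\sqrt{1-2n}\,\Bigl[\frac{2n}{1-2n}e^{-\beta\delta_{++}}+2(1-2n)e^{-\beta\mu_0}+2ne^{-\beta\delta_{\up\up}}+4ne^{-\beta(h+\delta_{\up\dn})}\Bigr],\\
\xi^{-1}&\simeq\sqrt{1-2n}\,\Bigl[\frac{n}{1-2n}e^{-\beta\delta_{++}}+2ne^{-\beta\delta_{\up\up}}+2ne^{-\beta\delta_{\up\dn}}\Bigr],\\
\xi^{-1}&\simeq\frac{(1-4n^2)^{1/4}}{\sqrt2}\Bigl[e^{-\beta\delta_{\up\up}}+\sqrt{1-4n^2}\,e^{-\beta\delta_{+-}}+2e^{-\beta(h+\delta_{\up\dn})}\Bigr],\\
\xi^{-1}&\simeq\sqrt{\frac{1-2n}{1+2n}}\,\Bigl[4ne^{-\beta h}+\frac{1+2n}2e^{-\beta\delta_{\up\up}}+\frac{8n^2}{1-2n}e^{-\beta\delta_{++}}+\frac{1-4n^2}{4n}e^{-\beta\mu_0}\Bigr].
\end{align}

Formula~\eqref{afm} makes the field-induced change of type found in~\cite{YP} quantitative. The activation energy of the FR-AFM phase is
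\[
E=\min\{h,\ 2J-h,\ V+h-J,\ 2\Delta+3J-V-h\}.
\]
For $V>J$ and a weak field it equals $h$, and $\xi\simeq e^{h/T}/(4n\sqrt{1-2n})$. The chain becomes aperiodic at $h=0$ because the defect $+\dn$ then costs no energy.

The boundary state shows that a periodic phase need not have a frozen sublattice. Its sublattices are filled with $\{-,\up\}$ and $\{+,\dn\}$, and both fluctuate. By~\eqref{s0}, its residual entropy is
\[
s_0=\tfrac{1+2n}2\ln(1+2n)-\tfrac{1-2n}2\ln(1-2n)-2n\ln4n .
\]
The maximum is $\ln\frac{1+\sqrt5}2\approx0.481$, at $n=1/(2\sqrt5)$. This equals the largest entropy of the aperiodic phases in a field. The frozen sublattice and the lower entropy noted in~\cite{YP} are therefore not consequences of periodicity alone. In the phases considered there, $G$ is a \emph{star}: all its bonds join one central state to other states.

The dilute ferromagnetic phase belongs to the mixed type. For $h>0$, $J<-V$ and $\Delta+h>V+J$, the ground bonds are $\up\up$ and $++$. The cheapest wall is the bond $+\up$, with energy $|V+J|/2$ and unit weight. Hence~\eqref{mixed} gives $\xi\simeq\sqrt{n(1-n)}\,e^{|V+J|/2T}$.

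\section{Long-range order on square and hypercubic lattices}

Consider any $q$-state model on $\mathbb Z^d$, $d\ge2$, with a finite symmetric nearest-neighbor energy $K_{ab}$, a site energy $U_a$ and a site charge $Q_a$. Its \emph{associated chain} has
\[
\varepsilon_{ab}=dK_{ab}+\tfrac12(U_a+U_b),\qquad c_{ab}=\tfrac12(Q_a+Q_b).
\]
For the model~\eqref{H}, this is the same chain with $V,J$ replaced by $dV,dJ$. Let $n$ not be a break point, and take $\delta_{ab}$ and $G$ from the associated chain. Up to a constant, the Gibbs weight on $\mathbb Z^d$ is the product over bonds of
\[
w_{ab}=\exp\bigl[(-\beta\delta_{ab}+\nu c_{ab})/d\bigr].
\]

An \emph{equilibrium state} is a translation-invariant state of density $n$ with the least free energy. By the variational principle~\cite{Georgii} and convex duality, it is a Gibbs state for a value of $\nu$ minimizing $P(\nu)-\nu n$. Here $P$ is the logarithm of the partition function per site.

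Let $n_-<n<n_+$ be the extreme charges of ground bonds, and let $\delta_*$ be the least positive $\delta_{ab}$. Define
\begin{equation}
\nu_*=\frac{\ln q}{\min(n-n_-,\,n_+-n)},\qquad
T_0=\frac{\delta_*}{\nu_*(Q_{\max}-Q_{\min})+d\,2^{d-1}\ln(3^{d+4}q)} .
\label{T0}
\end{equation}

\medskip\noindent\textbf{Theorem 2.} {\it Take an equilibrium state of density $n$ and its chemical potential.

\emph{(a)} Suppose that every component of $G$ has period 2. Choose $\tau:\Phi\to\{\pm1\}$ with opposite signs at the ends of each ground bond, and let $\tau_i$ be its value at site $i$. For $T\le T_0$ and all sites $i,j$,
\begin{equation}
(-1)^{\|i-j\|_1}\langle\tau_i\tau_j\rangle\ge0.85 .
\label{LRO}
\end{equation}

\emph{(b)} Suppose that $G$ is a star and $T\le T_0$. There are two distinct Gibbs states $\mathbb P^\pm$, exchanged by a unit shift, such that every periodic Gibbs state is a mixture of them. In each of them, the sites of one sublattice are in the central state with probability at least $0.96$, and truncated correlations decay exponentially. Their entropy per site is at least the residual entropy $s_0(n)$ of the chain.

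\emph{(c)} Suppose that $G$ consists of two bonds $aa$ and $ab$, so that its chain is aperiodic. Let $\varrho=(n-Q_a)/(Q_b-Q_a)$ be the ground state fraction of $b$. There is $\varrho_0(d,q)>0$ such that, for $0<\varrho<\varrho_0$ and all sufficiently low $T$, the periodic Gibbs state is unique and its truncated correlations decay exponentially.}
\medskip

We first locate the chemical potential. Filling the two sublattices with the ends of a ground bond gives $P(\nu)\ge\nu n_\pm$. Also $P(0)\le\ln q$. Since $P(\nu)-\nu n\le P(0)$, we have $|\nu|\le\nu_*$.

Next we need a contour estimate valid in every periodic Gibbs state. Fix a symmetric set of \emph{good} bonds, and suppose that all other bonds have $w_{ab}\le\theta\max w$ with $\theta<1$. A unit cube is \emph{bad} if one of its bonds is not good. We claim that for every finite set $A$ of cubes
\begin{equation}
\mathbb P(\text{all cubes of }A\text{ are bad})\le\alpha^{|A|},\qquad\alpha=q\,\theta^{1/2^{d-1}} .
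\label{peierls}
\end{equation}

Consider first a large torus of even side with $N$ sites, and normalize $\max w=1$. The partition function is at least 1. Each bond lies in $2^{d-1}$ cubes, so if all cubes are bad, at least $N/2^{d-1}$ bonds are not good. This event has probability at most $\alpha^N$. The measure is reflection positive with respect to planes of sites, and badness is invariant under the reflections of a cube. The chessboard estimate~\cite{FILS} then bounds the left side of~\eqref{peierls} by $\mathbb P(\text{all cubes are bad})^{|A|/N}$. This proves the claim on the torus.

We pass to a periodic Gibbs state $\mathbb P$ in the manner of~\cite{BK,HP}. Let $X$ be the event in~\eqref{peierls}. Choose an even $L$ that is a multiple of the periods and so large that $A$ fits strictly inside a box of side $L$. A torus of side $kL$ contains $k^d$ translates $X_j$ with disjoint supports. For $v>0$, expanding the product gives
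\[
\Bigl\langle\prod_j(1+v\,\mathbf 1_{X_j})\Bigr\rangle_{\rm torus}\le(1+v\alpha^{|A|})^{k^d}.
\]
All $w_{ab}$ are positive, so the marginal of $\mathbb P$ on the box of side $kL$ is at most $e^{O(k^{d-1})}$ times the torus measure. By Jensen's inequality,
\[
\mathbb P(X)\ln(1+v)\le\ln(1+v\alpha^{|A|})+O(1/k).
\]
Letting $k\to\infty$ and then $v\to0$ proves~\eqref{peierls}.

We now recall the geometry of the Peierls argument. Two cubes \emph{touch} if they share a vertex. A \emph{cluster} is a component of the bad cubes under touching. Its \emph{hull} is the cluster together with the finite face-connected components of its complement.

At most $(3^de)^k$ sets of $k$ cubes connected by touching contain a given cube. If the hull of such a set contains a given cube, the set meets a fixed coordinate ray from that cube within its first $k$ cubes. With $f=3^de\alpha<1$, estimate~\eqref{peierls} gives
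\begin{equation}
\mathbb P(\text{a given cube is in the hull of a cluster of at least }\ell\text{ cubes})\le\sum_{k\ge\ell}kf^k .
\label{hull}
\end{equation}
Almost surely, all clusters are finite and each cube lies in finitely many hulls. Hulls that touch are nested, and the outer boundary of a hull is face-connected~\cite{Timar}. The cubes outside all hulls therefore form an infinite face-connected set $I$, which is the only infinite component of good cubes. A path of touching cubes that avoids $I$ stays in one hull.

To prove (a), declare the ground bonds good. Since $|\nu|\le\nu_*$, we may take
\[
\theta=\exp\bigl\{-[\beta\delta_*-\nu_*(Q_{\max}-Q_{\min})]/d\bigr\}.
\]
For $T\le T_0$ this gives $\alpha\le3^{-d-4}$ and $f\le e/81$. By~\eqref{hull}, a given cube is outside $I$ with probability at most $f/(1-f)^2<0.036$. The sign $(-1)^{\|i\|_1}\tau_i$ is constant on a good cube, and hence on all of $I$. The left side of~\eqref{LRO} is thus at least $1-4\cdot0.036>0.85$.

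To prove (b), put $\tau=+1$ on the central state only. Let $\Omega_\pm$ be the event that there is an infinite face-connected set of good cubes with sign $\pm1$. These are tail events. They are exchanged by a unit shift, and exactly one of them occurs almost surely. Conditioning a periodic Gibbs state on $\Omega_\pm$ therefore gives a periodic Gibbs state. For a translation-invariant Gibbs state, both events have probability $\frac12$. It remains to show that only one periodic Gibbs state is carried by $\Omega_+$.

Sample two such states independently, and call a cube bad if it is bad in either sample. Then~\eqref{peierls} holds with $2\alpha$, and~\eqref{hull} holds with $2f<1$. In both samples, every even site of a cube in the resulting set $I$ is in the central state.

Consider a lattice path on which the two samples disagree at every site. Each of its bonds has an even end, so no cube containing that bond belongs to $I$. Choosing one such cube for each bond gives a path of touching cubes, which must stay in one hull. By~\eqref{hull}, the probability of a disagreement path of diameter $\ell$ from a given site is exponentially small in $\ell$. Two Gibbs states with the same nearest-neighbor weights coincide if their independent samples almost surely have no infinite disagreement path~\cite{vdB}. This proves uniqueness.

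For bounded local observables $O_1,O_2$ and two independent samples of $\mathbb P^+$, the covariance equals $\frac12\langle(O_1-O_1')(O_2-O_2')\rangle$, where primes refer to the second sample. Exchange the two samples on the disagreement clusters that meet the support of $O_1$. This preserves the measure, and it reverses the sign of the product unless a disagreement path joins the two supports. The covariance is therefore exponentially small in their distance.

For the entropy bound, put the central state on one sublattice and independent states on the other, with the distribution given by~\eqref{chain}. Averaged over shifts, this state has density $n$, entropy $s_0(n)$ and $\langle\delta\rangle=0$. The equilibrium state $\frac12(\mathbb P^++\mathbb P^-)$ maximizes $s-\beta\langle\delta\rangle$ at density $n$, so its entropy is $s\ge s_0(n)$. The states $\mathbb P^\pm$ have the same entropy.

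To prove (c), note that the same variational principle gives $\langle\delta\rangle\le T\ln q$. As $T\to0$, the probability of states other than $a,b$ therefore vanishes, and that of $b$ tends to $\varrho$. Put $y=e^{\nu(Q_b-Q_a)}$. The probability that a site is $b$ and all its neighbors are $a$ equals $y$ times the probability that all these $2d+1$ sites are $a$. Hence, for small $\varrho$,
\[
\limsup_{T\to0}y\le\frac{\varrho}{1-(2d+1)\varrho}.
\]
Declare only the bond $aa$ good. We have $w_{ab}/w_{aa}=y^{1/2d}$. The relative weights of all other bonds tend to zero, because $|\nu|\le\nu_*$. So $\alpha\le3^{-d-4}$ for small $\varrho$ and low $T$. Two independent samples agree on every cube that is good in both, and the disagreement argument applies as before. This completes the proof.

The graphs of FR-AFM, PM-COI and FR-COII are stars, so these phases fall under (a) and (b). The boundary state of Table~\ref{tab} falls under (a). The aperiodic phases FR-FM, FR-PM and dilute COI in a field fall under (c), with $(a,b)=(\up,+)$, $(+,\up)$ and $(+,-)$, respectively. Thus, for every $d\ge2$, each of the six frustrated phases of~\cite{YP} in a field has low-temperature sublattice order at all of its densities if and only if its Markov chain is periodic.

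\section{Conclusion}

At all but finitely many densities, a classical chain with finite-range interaction has an aperiodic, a periodic or a mixed ground state Markov chain. In the periodic case, the correlation lengths are set by the cheapest defects that shift the sublattices, and~\eqref{main} gives them together with their prefactors. For two coexisting components, the density constraint makes the activation energy of the domain length equal to half the energy of a pair of walls. In the remaining degenerate cases we proved that a divergent correlation length obeys the Arrhenius law, but we did not obtain a formula for its constants.

For the dilute Ising model, the infinite correlation lengths of the periodic phases are replaced at $T>0$ by explicit functions of the couplings, the field and the density. On square and hypercubic lattices these phases become true ordered phases, and their entropy does not vanish as $T\to0$. The temperature~\eqref{T0} is a lower bound for the transition temperature and is not expected to be sharp.

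\end{document}
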